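\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\hA}{\widehat{A}}

\title{The Trade-off Between Rounds and Accuracy for\\ Locally Private Densest Subgraph and Core Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under local edge differential privacy, densest subgraph and core decomposition have constant-factor approximations with polylogarithmic additive error in $O(\log n)$ rounds. Henzinger, Sricharan, and Zhu raised the question of how accuracy trades off with rounds, and proved a lower bound for exact core decomposition in one round. We determine the trade-off for approximate densest subgraph, up to the constant in the exponent. For every constant approximation factor greater than $1$ and every $r\le\sqrt{\log n}$, the optimal additive error in $r$ rounds is $n^{\Theta(1/r)}$.

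Our lower bound is $\Omega(n^{1/(2r)})$, and it holds for both problems against arbitrary interactive mechanisms with pure privacy. It implies that polylogarithmic error requires $\Omega(\log n/\log\log n)$ rounds, so the known logarithmic-round mechanisms are nearly optimal. Our mechanisms rest on a private power method that learns any bounded-degree graph in spectral norm. For every constant $c>0$, they achieve additive error $n^c$ in a constant number of rounds, for both $(1+\eta)$-approximate densest subgraph and $(2+\eta)$-approximate core decomposition.
\end{abstract}

\section{Introduction}

Densest subgraph and core decomposition are two standard ways to find the tightly connected parts of a network. When the edges are sensitive and nobody is trusted to collect them, the natural setting is the \emph{local} model of edge differential privacy~\cite{DMNS06,DLR22}. Each vertex knows only its own edges and exchanges messages with a server over a number of rounds. The whole transcript must be differentially private. Such a mechanism has two main costs: the additive error caused by privacy, and the number of times that every user has to respond.

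With enough rounds, the error can be made small. Dhulipala et al.~\cite{DLR22} gave constant-factor approximations for both problems with $O(\log^3 n)$ error in $O(\log n)$ rounds. Henzinger, Sricharan, and Zhu~\cite{HSZ24} and Dhulipala, Li, and Liu~\cite{DLL23} reduced the error using more rounds. Their joint paper~\cite{DHL25} has error $O(\log n)$, which is optimal for core decomposition. Dinitz et al.~\cite{DKLV25} improved the approximation factor for densest subgraph, and removed it under approximate privacy with polynomially many rounds.

Much less is known about the second cost. The study of the trade-off was begun in~\cite{HSZ24}, where it is shown that \emph{exact} core decomposition in \emph{one} round has error $\Omega(\sqrt n)$. For densest subgraph, one round of randomized response gives error $O(\sqrt n)$~\cite{DHL25}. These results leave open that two rounds suffice for polylogarithmic error. They also leave open that error $n^{0.49}$ requires $\Omega(\log n)$ rounds. We therefore ask:
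\begin{quote}
\emph{How small can the additive error of a constant-factor approximation be, if the mechanism may use only $r$ rounds?}
\end{quote}

\subsection{Our contributions}

In this overview, $\eps\le1$, $\eta>0$, and the approximation factor are constants. All our results concern pure differential privacy. Table~\ref{tab} compares them with earlier bounds.

\subparagraph*{Lower bounds.}
To our knowledge, the following is the first lower bound on the number of rounds needed to approximate either problem. Users may keep private memory and send arbitrary messages.
\begin{itemize}
\item \emph{Lower bound for $r$ rounds} (Theorem~\ref{thm:lb}). Every $r$-round constant-factor approximation of densest subgraph or core decomposition has additive error $\Omega(n^{1/(2r)})$, provided that this quantity exceeds a constant multiple of $\log n$.
\end{itemize}
For $r=1$, this shows that the densest subgraph mechanism of~\cite{DHL25} is optimal, even among approximation algorithms. At the other end, it shows that the $O(\log n)$ rounds used in~\cite{DLR22,DKLV25} are optimal for polylogarithmic error, up to a factor $O(\log\log n)$.

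\subparagraph*{Upper bounds.}
We show that constantly many rounds already give arbitrarily small polynomial error. Both mechanisms work on all graphs and are memoryless.
\begin{itemize}
\item \emph{$(1+\eta)$-approximate densest subgraph} (Theorem~\ref{thm:dsg}). For $r\le\sqrt{\log n}$, there is an $r$-round mechanism with additive error $n^{O(1/r)}$.
\item \emph{$(2+\eta)$-approximate core decomposition} (Theorem~\ref{thm:core}). For $r\le\log n$, there is an $r$-round mechanism with additive error $n^{O(1/\sqrt r)}$.
\end{itemize}
For densest subgraph the two sides match.

\begin{corollary}\label{cor:main}
For all constants $\gamma>1$ and $\eps\in(0,1]$ there is a constant $C$ such that, for $2^{C\sqrt{\log n}}\le\alpha\le n$, the round complexity of local $\eps$-edge differentially private $\gamma$-approximate densest subgraph with additive error $\alpha$ is $\Theta(\log n/\log\alpha)$.
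\end{corollary}

This follows from Theorem~\ref{thm:dsg} with $T=\lceil 10\log n/\log\alpha\rceil$, and from Theorem~\ref{thm:lb} for $r\le\log n/(4\log\alpha)$. Three gaps remain. We do not determine the constant in the exponent. Our upper bounds stop improving at error $2^{\Theta(\sqrt{\log n})}$. For core decomposition, we only place the exponent between $\Omega(1/r)$ and $O(1/\sqrt r)$.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lcccc}
\toprule
\textbf{Problem}&\textbf{Apx.\ factor}&\textbf{Additive error}&\textbf{Rounds}&\textbf{Reference}\\
\midrule
Densest subgraph&$1$&$O(\sqrt n)$&$1$&\cite{DHL25}\\
&$1$&$O(\log n\sqrt{\log(1/\delta)})$&$O(n^2\log n)$&\cite{DKLV25}\\
&$2+\eta$&$O(\log^2n)$&$O(\log n)$&\cite{DKLV25}\\
&$1+\eta$&$n^{O(1/r)}$&$r\le\sqrt{\log n}$&Theorem~\ref{thm:dsg}\\
\midrule
Core decomposition&$1$&$\Omega(\sqrt n)$&$1$&\cite{HSZ24}\\
&$2+\eta$&$O(\log^3n)$&$O(\log n)$&\cite{DLR22}\\
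&$2+\eta$&$O(\log n)$&$O(\log^2n)$&\cite{DHL25}\\
&$2+\eta$&$n^{O(1/\sqrt r)}$&$r\le\log n$&Theorem~\ref{thm:core}\\
\midrule
Both&any constant&$\Omega(n^{1/(2r)})$&$r\le\frac{\log n}{3\log\log n}$&Theorem~\ref{thm:lb}\\
\bottomrule
\end{tabular}
\caption{Bounds in the local model for constant $\eps$ and $\eta$. The row containing $\delta$ is for $(\eps,\delta)$-differential privacy.}
\label{tab}
\end{table}

\subsection{Technical overview}

\subparagraph*{Lower bound.}
We plant a dense component in a sparse random graph made of layers of geometrically decreasing size. Degree information exposes one layer per round, so after $r$ rounds it cannot separate the last layer from the planted component. However, the server sees all messages, and can combine many weak signals. We show that the advantage in guessing the hidden type of a vertex starts at about $d/\sqrt n$, where $d$ is the degree, and grows by a factor $O(d)$ per round.

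The difficulty is that every edge is known to both endpoints and is reused in every round. Given the transcript, the neighborhood of a vertex $u$ is therefore biased by the private data of all other vertices. This bias is described by one likelihood ratio per vertex. We round each ratio to a noisy bit and append these bits to the \emph{previous} round, where the induction hypothesis controls them.

\subparagraph*{Learning a bounded-degree graph.}
Let $W$ be the difference between the normalized adjacency matrix and the server's current estimate of it. The server holds samples from a Gaussian distribution whose unknown covariance $\Sigma$ satisfies $W^2\preceq\theta I+\Sigma$. Thus every direction in which the estimate is poor is present in the samples, though possibly too weakly to be detected. This inequality remains true when $\Sigma$ is replaced by $W\Sigma W/\theta$, and multiplying the samples by $W$ takes one round. Before multiplying, we refit the estimate on one batch of samples, so that $W$ nearly annihilates a typical sample. The entries of $\Sigma$ then shrink by a factor $n^{1/T}$ per step, where $T$ is a parameter. After $2T$ steps $\Sigma$ is negligible, and $W$ has small norm.

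\subparagraph*{Removing the degree bound.}
Given a guess for the density, we build a rapidly shrinking chain of vertex sets. Each set keeps the high-degree vertices of the previous one, together with the vertices that the learned edges show to be worth keeping. We then learn all edges between low-degree vertices, at all levels of the chain at once. Unless the chain contains a dense set, this learns a new $\Omega(\eta)$ fraction of the edges of the optimal subgraph. Hence $O(1/\eta)$ repetitions suffice.

\subparagraph*{Related work.}
Noisy power iteration is a standard tool in the centralized model~\cite{HP14}, where matrix powers have also been used to release spectra and cuts~\cite{FLP26}. Suppakitpaisarn and Mukherjee~\cite{SM25} run it in the local model, subtracting the leading eigenvector. They use $O(\log n)$ rounds and assume a spectral gap and minimum degree $\widetilde\Omega(\sqrt n)$. The closest precedent for our fitting step is due to Chen and Peng~\cite{CP26}, who fit a public bounded-degree matrix to noisy sketches in order to count subgraphs. They also give a purely private replacement for Gaussian noise. Our contribution here is the invariant that turns repeated fitting into a spectral guarantee.

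Lower bounds for subgraph counting are known for one round and for unlimited interaction~\cite{ELRS23,CP26}. Round hierarchies are known for sequentially interactive protocols on non-graph data~\cite{JMR20}. Our layered graphs are in the spirit of lower bounds for distributed algorithms~\cite{KMW16}, and Lemma~\ref{lem:resample} uses Marton's sequential coupling~\cite{Mar86}. The objective $e(S)-\tau|S|$ used by our mechanisms goes back to Goldberg~\cite{Gol84}.

\section{Preliminaries}

\subparagraph*{Densest subgraph and core decomposition.}
Let $G=(V,E)$ be a simple graph on $n$ vertices, and let $N_v$ be the set of neighbors of $v$. We write $e(S)$ for the number of edges inside $S$, and $e(S,S')$ for the number between disjoint sets $S$ and $S'$. The \emph{density} of a nonempty set is $\rho(S)=e(S)/|S|$, and $\rho^*$ is the maximum density. The \emph{coreness} $k(v)$ is the largest $k$ such that $v$ lies in a subgraph of minimum degree at least $k$.

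A \emph{$\gamma$-approximation with additive error $\alpha$} for densest subgraph is a set $S$ with $\rho(S)\ge\rho^*/\gamma-\alpha$. For core decomposition, it is a vector $\tilde k$ with $k(v)-\alpha\le\tilde k(v)\le\gamma k(v)+\alpha$ for all $v$.

For a set $M$ of vertex pairs, $G_M$ is the graph $(V,E\cap M)$. Its adjacency matrix is $A_M$, and its edge counts are $e_M$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\preceq$ is the positive semidefinite order. \emph{With high probability} means with probability $1-n^{-c}$, for any desired constant $c$.

\subparagraph*{Local differential privacy.}
We use the model of~\cite{HSZ24}. In each round, every vertex $v$ sends the server a message that depends on $N_v$, its own coins and memory, and the earlier broadcasts. The server then broadcasts a reply. We also allow an initial broadcast. A mechanism is \emph{$\eps$-edge differentially private} if adding or removing an edge changes the probability of any set of transcripts by a factor of at most $e^\eps$. It is \emph{memoryless} if the vertices store nothing between rounds except their neighborhoods. Privacy parameters add under adaptive composition. We assume exact arithmetic over the reals.

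\subparagraph*{Queries.}
Our mechanisms access the graph through two kinds of query. Each takes one round and is $\eps_0$-edge differentially private, for a parameter $\eps_0\le1$.

In a \emph{degree query} to a public set $U$, each vertex $v$ sends $|N_v\cap U|$ plus Laplace noise of scale $2/\eps_0$. With high probability, every error is $O(\eps_0^{-1}\log n)$.

In a \emph{product query}, the server broadcasts a set $M$ of pairs, vectors $y_1,\dots,y_p\in\mathbb R^V$, and a noise level $\sigma$. Let $a_u=(y_1(u),\dots,y_p(u))$. Each vertex $v$ sends $\sum_u(A_M)_{vu}a_u$ plus independent noise from the following lemma, which is proved in Appendix~\ref{app:gauss}. The server thereby receives noisy versions of $A_My_1,\dots,A_My_p$.

\begin{lemma}\label{lem:gauss}
For every constant $c>0$ there is a constant $C$ such that the following holds. If
\begin{equation}\label{eq:test}
\sigma\ge C\eps_0^{-1}\sqrt{\log n}\,\max_u\|a_u\|,
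\end{equation}
then there is a distribution within total variation distance $n^{-c}$ of $\mathcal N(0,\sigma^2I_p)$ whose density $\varphi$ satisfies $\varphi(z\pm a_u)\le e^{\eps_0/2}\varphi(z)$ for all $z$ and $u$.
\end{lemma}

An edge $\{u,v\}$ affects only the sums at $u$ and $v$, which it shifts by $a_v$ and $a_u$ or not at all. So the query is $\eps_0$-edge differentially private. Condition~\eqref{eq:test} involves only public data, and the server tests it before asking.

\section{Densest subgraph via a deflated power method}\label{sec:alg}

\begin{theorem}\label{thm:dsg}
Let $\eta>0$ be a constant, let $\eps\in(0,1]$, and let $T\ge1$ be an integer. There is a memoryless local $\eps$-edge differentially private mechanism such that:
\begin{itemize}
\item it runs for $O(T/\eta)$ rounds, and
\item with high probability, it returns a set $S$ with $\rho(S)\ge\rho^*/(1+\eta)-\alpha$, where
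\[\alpha=2^{O(T)}\,n^{5/T}\,\eps^{-1}\log^3n.\]
\end{itemize}
\end{theorem}

Assume $\eta\le1/10$. We prove the factor $1+O(\eta)$, which suffices after rescaling $\eta$. Put
\[
\kappa=n^{1/T},\qquad \tau_0=C_\eta^{T}\kappa^5\eps^{-1}\log^3n,
\]
where $C_\eta$ is a large constant depending on $\eta$. The theorem is trivial if $\tau_0>n$, so assume $\tau_0\le n$. In particular, $T\le\log n$.

The first procedure estimates $A_M$, given a degree bound $\Delta$ and a relative accuracy $\xi$. Let $B=A_M/\Delta$. Let $\mathcal B$ be the set of symmetric matrices with nonnegative entries and row sums at most $1$. For a large constant $C$, define
\[
\theta_t=4^{t-2T}\xi^2/2,\qquad s_t=\kappa^{-t},\qquad \zeta=\frac{\theta_0}{13\kappa},\qquad m=\lceil C\zeta^{-2}\log n\rceil .
\]
In step $t$, the \emph{noisy products} of a list of vectors are obtained by making one product query with $\sigma=\Delta\sqrt{\zeta s_t}$ and dividing the answers by $\Delta$.

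\medskip\noindent\textbf{Algorithm 1:} $\textsc{Learn}(M,\Delta,\xi)$.
\begin{enumerate}
\item Set $B_0=0$. Draw batches $0,\dots,2T-1$, each of $m$ independent vectors from $\mathcal N(0,I_n)$.
\item For $t=0,\dots,2T-1$:
\begin{enumerate}
\item \emph{Fit.} Obtain noisy products $z_1,\dots,z_m$ of the vectors $y_1,\dots,y_m$ in batch $t$. Let $\widehat\Sigma=\frac1m\sum_jy_jy_j^\top$. Find $B_{t+1}\in\mathcal B$ and $\Gamma_t\succeq0$ such that
\begin{align}
(B_{t+1}-B_t)^2&\preceq\theta_tI+\Gamma_t,\label{eq:c1}\\
|(\Gamma_t-\widehat\Sigma)_{uv}|&\le\zeta s_t\quad\text{for all }u,v,\label{eq:c2}\\
\textstyle\frac1m\sum_j(z_j-B_{t+1}y_j)_v^2&\le2\zeta s_t\quad\text{for all }v.\label{eq:c3}
\end{align}
\item \emph{Multiply.} To each vector $y$ in a later batch, add an independent sample of $\mathcal N(0,\Gamma_t)$, giving $y'$. Obtain the noisy products $z$ of all these vectors $y'$. Replace each $y$ by $\sqrt{2/\theta_{t+1}}\,(z-B_{t+1}y')$.
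\end{enumerate}
\item Return $\Delta B_{2T}$. If a test~\eqref{eq:test} fails or a fit is infeasible, stop and return $0$ instead.
\end{enumerate}

The second procedure looks for a set of density close to a threshold $\tau\ge\tau_0$. It uses
\[
J=\lfloor2/\eta\rfloor+1,\qquad K=8\kappa/\eta,\qquad \omega=\frac{\eta\tau}{2T},\qquad \Delta=2JTK\tau .
\]

\noindent\textbf{Algorithm 2:} $\textsc{Search}(\tau)$. Set $M=\emptyset$ and repeat the following \emph{stage} $J$ times.
\begin{enumerate}
\item Let $\hA=\textsc{Learn}(M,\Delta,\omega/\Delta)$ and $V_0=V$.
\item For $i=0,\dots,T-1$:
\begin{enumerate}
\item Make a degree query to $V_i$. Let $H_i$ be the set of vertices of $V_i$ whose answer exceeds $K\tau$, and let $L_i=V_i\setminus H_i$.
\item Make a degree query to $H_i$, with answers $b_v$. Let $S_i\subseteq L_i$ maximize
\[
\hat f_i(S)=\tfrac12\one_S^\top\hA\one_S+\textstyle\sum_{v\in S}(b_v-\tau),
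\]
and set $V_{i+1}=H_i\cup S_i$.
\end{enumerate}
\item Make a degree query to $V_T$. Record the nonempty sets among $V_0,\dots,V_T$ as \emph{candidates}.
\item Add to $M$ every pair that lies inside some $L_i$.
\end{enumerate}

The mechanism runs $\textsc{Search}(\tau)$ in parallel for all thresholds $\tau=\tau_0(1+\eta)^j\le n$, $j\ge0$. It estimates the density of each candidate from the degree query to that set, and returns the candidate with the largest estimate. A stage takes at most $6T+1$ rounds, which gives the round bound. Each fit is a semidefinite feasibility problem. Since $\hA$ is nonnegative, each maximization is a minimum cut problem.

\subsection{Privacy}

\begin{lemma}\label{lem:priv}
Let $Q=O(T\log n)$ be the maximum total number of queries, and let $\eps_0=\eps/Q$. Then the mechanism is memoryless and $\eps$-edge differentially private.
\end{lemma}
\begin{proof}
Each query is determined by earlier messages and the server's coins, and a vertex answers it using only its neighborhood and fresh noise. Each query is $\eps_0$-edge differentially private on every graph, whether or not the degree bound $\Delta$ holds. The claim follows by composition.
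\end{proof}

\subsection{Accuracy}

The next inequality lets us multiply the samples by the error matrix without raising $\theta$.

\begin{lemma}\label{lem:power}
Let $W$ and $\Sigma$ be symmetric matrices and let $\theta>0$. If $W^2\preceq\theta I+\Sigma$, then $W^2\preceq\theta I+W\Sigma W/\theta$.
\end{lemma}
\begin{proof}
Multiplying the hypothesis by $W$ on both sides gives $W^4-\theta W^2\preceq W\Sigma W$. Expanding $(W^2-\theta I)^2\succeq0$ gives $\theta(W^2-\theta I)\preceq W^4-\theta W^2$.
\end{proof}

\begin{lemma}\label{lem:learn}
Let $2/\sqrt n\le\xi\le1$ and $\Delta\ge C'64^T\kappa^{3/2}\xi^{-3}\eps_0^{-1}\log^2n$, for a large constant $C'$. If $G_M$ has maximum degree at most $\Delta$, then with high probability $\textsc{Learn}(M,\Delta,\xi)$ returns a symmetric nonnegative matrix $\hA$ with $\|A_M-\hA\|\le\xi\Delta$.
\end{lemma}
\begin{proof}
First consider an ideal run, which skips the tests~\eqref{eq:test} and uses exactly Gaussian noise. In step $t$, the noisy product of $y$ is then $By+\mathcal N(0,\zeta s_tI)$.

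Condition on all the randomness attached to batches $0,\dots,t-1$, that is, their initial values, added samples, and noise. This fixes $B_1,\dots,B_t$ and $\Gamma_0,\dots,\Gamma_{t-1}$. At the start of step $t$, every remaining vector is the same linear function of its own independent Gaussian variables. Hence these vectors are independent samples of $\mathcal N(0,\Sigma_t)$, where $W_t=B-B_t$ and
\[
\Sigma_0=I,\qquad \Sigma_{t+1}=\frac2{\theta_{t+1}}\Big(W_{t+1}(\Sigma_t+\Gamma_t)W_{t+1}+\zeta s_tI\Big).
\]
We prove by induction that, with high probability,
\begin{equation}\label{eq:inv}
W_t^2\preceq\theta_tI+\Sigma_t\qquad\text{and}\qquad(\Sigma_t)_{vv}\le s_t\ \text{ for all }v.
\end{equation}
This holds for $t=0$, because $B\in\mathcal B$ implies $\|B\|\le1$.

Assume~\eqref{eq:inv} for $t$. An entry of $\widehat\Sigma$ is an average of $m$ independent products of two Gaussians, each of variance at most $s_t$. By Bernstein's inequality and the choice of $m$, all entries of $\widehat\Sigma-\Sigma_t$ have absolute value at most $\zeta s_t$ with high probability. Likewise, $\frac1m\sum_j(z_j-By_j)_v^2\le2\zeta s_t$ for all $v$. So the pair $(B,\Sigma_t)$ satisfies \eqref{eq:c1}--\eqref{eq:c3}, and the fit is feasible.

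Let $(B_{t+1},\Gamma_t)$ be any solution, and write $W=W_{t+1}$. By~\eqref{eq:c1} and~\eqref{eq:inv},
\[
W^2\preceq2W_t^2+2(B_{t+1}-B_t)^2\preceq\theta_{t+1}I+2(\Sigma_t+\Gamma_t).
\]
Lemma~\ref{lem:power} now gives $W^2\preceq\theta_{t+1}I+\Sigma_{t+1}$.

Both $B$ and $B_{t+1}$ satisfy~\eqref{eq:c3}, so $(W\widehat\Sigma W)_{vv}=\frac1m\sum_j(Wy_j)_v^2\le8\zeta s_t$. The rows of $W$ have $\ell_1$-norm at most $2$, and both $\Sigma_t$ and $\Gamma_t$ are entrywise within $\zeta s_t$ of $\widehat\Sigma$. Thus $(W\Sigma_tW)_{vv}$ and $(W\Gamma_tW)_{vv}$ are each at most $12\zeta s_t$. Since $\theta_{t+1}\ge4\theta_0=52\kappa\zeta$,
\[
(\Sigma_{t+1})_{vv}\le50\zeta s_t/\theta_{t+1}\le s_t/\kappa=s_{t+1}.
\]
This completes the induction. At the end,
\[
\|W_{2T}\|^2\le\theta_{2T}+\operatorname{tr}\Sigma_{2T}\le\xi^2/2+1/n\le\xi^2 .
\]

It remains to compare with the real run. The diagonal entries of $\Sigma_t+\Gamma_t$ are $O(s_t)$, and a query contains at most $2Tm\le n^{O(1)}$ vectors. So, with high probability, every query of step $t$ in the ideal run has $\max_u\|a_u\|=O(\sqrt{Tms_t\log n})$. It passes~\eqref{eq:test} once $\Delta$ exceeds a constant multiple of $\eps_0^{-1}\zeta^{-3/2}\sqrt T\log^{3/2}n$. This holds by hypothesis, since $\zeta^{-1}=26\cdot16^T\kappa/\xi^2$ and $T\le\log n$. By Lemma~\ref{lem:gauss}, the two runs can therefore be coupled so that they agree with high probability.
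\end{proof}

Call a run of $\textsc{Search}(\tau)$ \emph{good} if every answer to a degree query has error at most $\omega/2$, and every call to \textsc{Learn} gives $\|A_M-\hA\|\le\omega$. The first condition holds with high probability by the choice of $\tau_0$. It implies that each $G[L_i]$ has maximum degree at most $2K\tau$, so $G_M$ always has maximum degree at most $\Delta$. We have $\xi=\omega/\Delta=\Theta(1/(T^2\kappa))$ and $\Delta=\Theta(T\kappa\tau)$, so the numerical hypotheses of Lemma~\ref{lem:learn} follow from $\tau_0\le\tau\le n$. Hence all runs are good with high probability.

\begin{lemma}\label{lem:search}
If $\rho^*\ge(1+2\eta)\tau$, then a good run of $\textsc{Search}(\tau)$ records a candidate of density at least $(1-2\eta)\tau$.
\end{lemma}
\begin{proof}
Suppose not. Let $S^*$ be a densest set. We show that every stage adds to $M$ at least $\frac\eta2e(S^*)$ edges of $G[S^*]$ that were not in $M$ before. This is impossible, since $J>2/\eta$. Fix a stage, and let $M$ denote the set of pairs at its start.

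\emph{The sets $V_i$ shrink.} Each vertex of $H_i$ has at least $K\tau/2$ neighbors in $V_i$, and $e(V_i)\le\tau|V_i|$. So $|H_i|\le4|V_i|/K$. Since $\hat f_i(S_i)\ge\hat f_i(\emptyset)=0$,
\[
(1-\eta)\tau|S_i|\le(\tau-\omega)|S_i|\le e_M(S_i)+e(S_i,H_i)\le e(V_{i+1})\le(1-2\eta)\tau(|S_i|+|H_i|).
\]
Rearranging gives $|V_{i+1}|\le|H_i|/\eta\le|V_i|/(2\kappa)$. Thus $V_T=\emptyset$.

\emph{Many edges are new.} The sets $Z_i=S^*\cap(V_i\setminus V_{i+1})\subseteq L_i\setminus S_i$ partition $S^*$. Assign each edge of $G[S^*]$ to the last index $i$ for which $V_i$ contains both endpoints. One endpoint is then in $Z_i$, and the other is in $Z_i$, $S_i\cap S^*$, or $H_i$. In the first two cases the edge lies inside $L_i$, so it is either already in $M$ or newly added. The number of edges assigned to $i$ that are not newly added is therefore at most
\begin{align*}
e_M(Z_i)+e_M(Z_i,S_i\cap S^*)+e(Z_i,H_i)
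&\le\tfrac12\one_{Z_i}^\top\hA\one_{Z_i}+\one_{Z_i}^\top\hA\one_{S_i\cap S^*}+\textstyle\sum_{v\in Z_i}b_v+2\omega|S^*|\\
&\le\hat f_i(S_i\cup Z_i)-\hat f_i(S_i)+\tau|Z_i|+2\omega|S^*|\\
&\le\tau|Z_i|+2\omega|S^*|.
\end{align*}
The three steps use that the run is good, that $\hA$ is nonnegative, and that $S_i$ is a maximizer. Summing over $i$, at most $(1+\eta)\tau|S^*|\le(1-\eta/2)e(S^*)$ edges of $G[S^*]$ are not newly added.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dsg}]
If $\rho^*<2\tau_0$, any candidate has additive error at most $2\tau_0$. Otherwise, apply Lemma~\ref{lem:search} to the largest threshold with $(1+2\eta)\tau\le\rho^*$. It gives a candidate of density at least $(1-5\eta)\rho^*$. Selecting by noisy density loses $O(\eps_0^{-1}\log n)\le\tau_0$ with high probability. Privacy is Lemma~\ref{lem:priv}.
\end{proof}

\subsection{Further applications}

Core decomposition requires a guarantee for every vertex, whereas a spectral estimate may describe a few vertices badly. In Appendix~\ref{app:core}, we correct these vertices with degree queries and obtain the following.

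\begin{theorem}\label{thm:core}
Let $\eta>0$ be a constant, let $\eps\in(0,1]$, and let $T\ge1$ be an integer. There is a memoryless local $\eps$-edge differentially private mechanism such that:
\begin{itemize}
\item it runs for $O(T^2)$ rounds, and
\item with high probability, its estimates satisfy $k(v)-\alpha\le\tilde k(v)\le(2+\eta)k(v)$ for all $v$, where $\alpha=2^{O(T)}n^{5/T}\eps^{-1}\log^3n$.
\end{itemize}
\end{theorem}

\section{Lower bounds for densest subgraph and core decomposition}\label{sec:lb}

\begin{theorem}\label{thm:lb}
There are absolute constants $c,C>0$ such that the following holds. Let $\eps\le1$, $\gamma\ge1$, $r\ge1$, and $n\ge2$, with $n^{1/(2r)}\ge C\gamma^4\log n$. Suppose that an $r$-round local $\eps$-edge differentially private mechanism solves $\gamma$-approximate densest subgraph, or $\gamma$-approximate core decomposition, with additive error $\alpha$ and probability at least $2/3$ on every $n$-vertex graph. Then
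\[
\alpha\ge c\,\gamma^{-4}n^{1/(2r)}.
\]
\end{theorem}

Fix such a mechanism. We may take $\eps=1$. All constants in this section are absolute. Lemmas~\ref{lem:graph}--\ref{lem:smooth} are proved in Appendix~\ref{app:lb}.

\subparagraph*{Hard graphs.}
For a small constant $c_1>0$, put
\[
\beta=\frac1{6000\gamma},\qquad d=c_1\beta^3n^{1/(2r)},\qquad q=\frac{2d}{n\beta^{r+1}}.
\]
Taking $C$ large makes $\beta d$ at least any desired constant multiple of $\log n$. It also ensures that $n$ is large and $r\le\sqrt n$. Moreover,
\begin{equation}\label{eq:small}
\sqrt n\,q\le\frac{2d^r}{\beta^{r+1}\sqrt n}=2c_1^r\beta^{2r-1}\le2c_1^r\beta\le1 .
\end{equation}

Each vertex $v$ independently receives a \emph{type} $X_v\in\{0,\dots,r+1\}$ from the distribution $\mu$ with $\mu_i=(1-\beta)\beta^i$ for $i\le r$ and $\mu_{r+1}=\beta^{r+1}$. Let $P$ be the symmetric matrix whose nonzero entries are
\[
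P_{i,i+1}=P_{i+1,i}=\frac d{n\mu_i}\quad(0\le i<r),\qquad
P_{r,r}=\frac{\beta d}{n\mu_r},\qquad
P_{r+1,r+1}=\frac{(1+\beta)d}{n\mu_{r+1}}.
\]
All entries are at most $q$. Given the types, each pair $\{u,v\}$ is independently an edge with \emph{odds} $P_{X_u,X_v}$, that is, with probability $P_{X_u,X_v}/(1+P_{X_u,X_v})$. The vertices are not told their types. Let $D$ be the set of vertices of type $r+1$. No edge leaves $D$.

\begin{lemma}\label{lem:graph}
With probability at least $0.99$, all of the following hold.
\begin{enumerate}
\item $1\le|D|\le2n\beta^{r+1}$, and $G[D]$ has minimum degree at least $d/16$.
\item Every vertex outside $D$ has coreness at most $4\beta d$, and $e(Z)\le4\beta d|Z|$ for all $Z\subseteq V\setminus D$.
\item $e(Z)\le q|Z|^2+\beta d|Z|$ for all $Z\subseteq D$.
\end{enumerate}
\end{lemma}

The \emph{$t$-class} of $v$ is $[X_v]_t=\min\{X_v,t\}$. We will show that $t$ rounds reveal little about the types beyond the $t$-classes. The sum $\sum_jP_{ij}\mu_j$ equals $(1+\beta)d/n$ for every $i\ge1$, and is smaller for $i=0$. Also, $P_{ij}=0$ for $j<i-1$. Therefore, for $1\le s\le r$ and $i\ge s$,
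\begin{equation}\label{eq:sym}
\E\big[P_{i,X_v}\ \big|\ [X_v]_{s-1}\big]=\frac{(1+\beta)d}{n\beta^{s-1}}\cdot\one[X_v\ge s-1].
\end{equation}
The right side does not depend on $i$.

\subparagraph*{Transcripts and views.}
Let $\Pi_t$ be the transcript up to and including the broadcast that ends round $t$. We treat the output as part of the last broadcast. We write the proof for discrete messages. In general, one replaces probabilities by densities with respect to the execution on the empty graph.

Since the parties have independent coins,
\begin{equation}\label{eq:rect}
\Pr[\Pi_t=\pi\mid G]=\ell_0(\pi)\prod_{v\in V}\ell_v(\pi,N_v).
\end{equation}
Here $\ell_v$ is the probability that $v$ sends its messages in $\pi$ when it receives the broadcasts in $\pi$, and $\ell_0$ is the corresponding probability for the server. This holds even when the users have memory. It implies that, given $G$ and $\Pi_{t-1}$, the messages of round $t$ are independent, and the law of $v$'s message depends only on $N_v$ and $\Pi_{t-1}$. By pure privacy, a transcript that is possible on one graph is possible on all graphs, so all its factors are positive.

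A \emph{$t$-round view} is a pair $Y=(\Pi_t,b)$ with $b\in\{0,1\}^V$ generated as follows. Given $G$ and $\Pi_t$, the bits are independent. The probability that $b_v=1$ lies in $[e^{-4}/2,1/2]$, and depends only on $N_v$, $\Pi_{t-1}$, and $v$'s message in round $t$. For $t=0$, these probabilities are constants. For $t\ge1$, we regard $b_v$ as part of $v$'s last message. An edge affects the probabilities of only two bits. So there is an absolute constant $\Lambda$ such that changing one edge changes the probability of any set of values of a view by a factor of at most $\Lambda$.

To \emph{pin} a vertex is to fix its type instead of drawing it from $\mu$. Write $X_{-u}$ for the types of all vertices other than $u$. For $0\le t\le r$, let $\delta_t$ be the supremum of the total variation distance
\[
\TV\Big(\mathrm{Law}(X_{-u},Y\mid X_u=i),\ \mathrm{Law}(X_{-u},Y\mid X_u=i')\Big)
\]
over all $t$-round views $Y$, vertices $u$, types $i,i'\ge t$, and ways of pinning at most $r-t$ other vertices. Clearly $\delta_0=0$. When $\delta_t$ is small, the types are close to fresh samples from their classes.

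\begin{lemma}\label{lem:resample}
Let $Y$ be a $t$-round view, and let at most $r-t$ vertices be pinned. On an extension of the probability space, there are types $X_v'$ for the unpinned vertices such that:
\begin{enumerate}
\item given $Y$ and all $t$-classes, the $X'_v$ are independent, and $X'_v$ has law $\mu$ conditioned on the $t$-class of $v$;
\item $\E\big|\one[X_v=j]-\one[X'_v=j]\big|\le2\mu_j\delta_t$ for every unpinned $v$ and every type $j$.
\end{enumerate}
\end{lemma}

We also need to know how the law of a private message depends on the odds of the sender's edges.

\begin{lemma}\label{lem:smooth}
For each message $a$ and each $N\subseteq V\setminus\{u\}$, let $g_a(N)>0$. Assume that $\sum_ag_a(N)<\infty$ and $g_a(N\cup\{v\})\le\Lambda g_a(N)$ for all $a,N,v$. For a nonnegative vector $w$, let $\Phi(w)$ be the distribution on messages proportional to $Z_a(w)=\sum_Ng_a(N)\prod_{v\in N}w_v$. Then:
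\begin{enumerate}
\item $\TV(\Phi(w),\Phi(w'))\le2\Lambda\|w-w'\|_1$;
\item if $\tilde w$ has mean $w$ and independent coordinates in $[0,2e^2q]$, then $\E\,\TV(\Phi(\tilde w),\Phi(w))=O(\sqrt n\,q)$.
\end{enumerate}
\end{lemma}

\subparagraph*{Analysis.}
The main step bounds the growth of $\delta_t$.

\begin{lemma}\label{lem:growth}
There is an absolute constant $C_1\ge1$ such that $\delta_t\le C_1\sum_{s=1}^t(\sqrt n\,q+d\,\delta_{s-1})$ for $1\le t\le r$.
\end{lemma}
\begin{proof}
Fix $Y$, $u$, and a set $F\not\ni u$ of at most $r-t$ pinned vertices. Let $\Omega$ consist of $X_{-u}$ and the graph $G-u$. Its law does not depend on $X_u$. Generate $(\Omega,Y)$ in steps. First draw $\Omega$. Then, for each round $s\le t$, draw the message of $u$, the messages of the other vertices, and the broadcast, in this order.

For each step we define a \emph{reference law}, which depends on $\Omega$ and the earlier steps but not on the type of $u$. Pin $X_u=i$ for any $i\ge t$. By the hybrid argument, the distance from the law of $(\Omega,Y)$ to the law of the reference process is at most the sum, over the steps, of the expected distance between the true conditional law and the reference law. The expectations are under the true process. We show that round $s$ contributes $O(\sqrt n\,q+d\delta_{s-1})$. The lemma then follows from the triangle inequality. The broadcasts contribute nothing, since their conditional law does not depend on the graph. Write $\pi=\Pi_{s-1}$.

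\emph{The messages of the other vertices.} Let $\nu$ be the conditional law of $N_u$ before this step. Given all other edges and the earlier steps, an edge at $u$ has odds at most $\Lambda q$. Hence $\nu(N_u\supseteq Z)\le(\Lambda q)^{|Z|}$ for every set $Z$.

Let $R_v^1$ and $R_v^0$ be the laws of $v$'s message with and without the edge $\{u,v\}$. This edge changes the probability of $\pi$ by a factor of at most $\Lambda$, and the same holds for $\pi$ followed by $v$'s message. So $R_v^1\le\Lambda^2R_v^0$, and $\chi_v:=\chi^2(R_v^1\|R_v^0)\le\Lambda^2$. The true law of this step is the mixture $\E_{N\sim\nu}\bigotimes_vR_v^{\one[v\in N]}$. We take $\bigotimes_vR_v^0$ as the reference law. The $\chi^2$-divergence between them satisfies
\[
1+\chi^2=\mathop{\E}_{N,N'\sim\nu}\ \prod_{v\in N\cap N'}(1+\chi_v)=\sum_Z\nu(N_u\supseteq Z)^2\prod_{v\in Z}\chi_v\le(1+\Lambda^4q^2)^n ,
\]
where $N$ and $N'$ are independent. By~\eqref{eq:small}, the total variation distance is $O(\sqrt n\,q)$.

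\emph{The message of $u$.} For $v\ne u$, define
\[
\lambda_v=\frac{\ell_v(\pi,N_v\cup\{u\})}{\ell_v(\pi,N_v\setminus\{u\})}\cdot\frac{\ell_v(\pi,\emptyset)}{\ell_v(\pi,\{u\})}.
\]
This is a function of $\Omega$ and $\pi$. Consider the factor by which adding $\{u,v\}$ changes the probability of $\pi$, first in $G$ with all edges at $u$ deleted, and then in the empty graph. By~\eqref{eq:rect}, $\lambda_v$ is the quotient of these two factors. So $\lambda_v\in[e^{-2},e^2]$.

Let $g_a(N)$ be the probability of $\pi$ followed by message $a$ from $u$, on the graph whose only edges join $u$ to $N$. These numbers satisfy the hypotheses of Lemma~\ref{lem:smooth}, and the resulting map $\Phi$ depends only on $\pi$. By~\eqref{eq:rect}, given $\Omega$ and $\pi$, the probability that $N_u=N$ and that $u$ sends $a$ is proportional to $g_a(N)\prod_{v\in N}P_{i,X_v}\lambda_v$. So the true law of this step is $\Phi(w^0)$, where $w^0_v=P_{i,X_v}\lambda_v$.

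Draw independent bits with $\Pr[b'_v=1]=\lambda_v/(2e^2)$ for $v\neq u$, and let $b'_u$ be a fair bit. Then $Y'=(\pi,b')$ is an $(s-1)$-round view; for $s=1$, note that all $\lambda_v=1$. The pinned set $F\cup\{u\}$ has size at most $r-(s-1)$, so Lemma~\ref{lem:resample} provides types $X'_v$ for this view. Let $\bar P_v$ be the right side of~\eqref{eq:sym}, and put $\tilde\lambda_v=2e^2b'_v$. Define
\[
w^1_v=P_{i,X_v}\tilde\lambda_v,\qquad
w^2_v=P_{i,X'_v}\tilde\lambda_v,\qquad
w^3_v=\bar P_v\tilde\lambda_v,\qquad
w^4_v=\bar P_v\lambda_v,
\]
except that $w_v^2=w_v^3=w_v^4=0$ for $v\in F$. The reference law is $\Phi(w^4)$. It is a function of $\Omega$ and $\pi$ that does not involve $i$.

Given $\Omega$ and $\pi$, the vectors $w^1$ and $w^3$ have independent coordinates, with means $w^0$ and $w^4$. Given $Y'$ and the $(s-1)$-classes, $w^2$ has independent coordinates, and its mean is $w^3$ by~\eqref{eq:sym}. By Lemma~\ref{lem:smooth}(2), each of these three comparisons costs $O(\sqrt n\,q)$ in expectation. Finally, Lemma~\ref{lem:resample}(2) gives
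\[
\E\|w^1-w^2\|_1\le2e^2\Big(|F|q+n\sum_jP_{ij}\cdot2\mu_j\delta_{s-1}\Big)=O(rq+d\,\delta_{s-1}).
\]
With Lemma~\ref{lem:smooth}(1) and $r\le\sqrt n$, we obtain $\E\,\TV(\Phi(w^0),\Phi(w^4))=O(\sqrt n\,q+d\delta_{s-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Lemma~\ref{lem:growth} and induction, $\delta_t\le(\sqrt n\,q/d)((1+C_1d)^t-1)$. By~\eqref{eq:small}, it follows that $\delta_r\le2(2C_1c_1)^r\beta$. The constant $C_1$ does not depend on $c_1$, so we may choose $c_1$ to make $\delta_r\le\beta/40$.

Let $S$ be any vertex set determined by $\Pi_r$. Apply Lemma~\ref{lem:resample} to $\Pi_r$ with fair bits appended and no pinned vertices. Given this view and the $r$-classes, each $X'_v$ equals $r+1$ with probability at most $\beta$. By Markov's inequality, with probability at least $0.95$, at most $20\beta|S|$ vertices of $S$ have $X'_v=r+1$. The expected number of vertices of $D$ with $X'_v\ne r+1$ is at most $2n\beta^{r+1}\delta_r\le n\beta^{r+2}/20$. So, with probability at least $0.9$,
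\[
|S\cap D|\le20\beta|S|+n\beta^{r+2}.
\]
Suppose that the conclusions of Lemma~\ref{lem:graph} hold as well, which leaves probability at least $0.89$. Since $|S\cap D|\le\min\{2n\beta^{r+1},|S|\}$, we get $|S\cap D|^2\le41n\beta^{r+2}|S|$. Hence
\begin{equation}\label{eq:sparse}
e(S)\le4\beta d|S|+q|S\cap D|^2+\beta d|S|\le87\beta d\,|S|,\qquad\text{while}\qquad\rho(D)\ge d/32 .
\end{equation}
With positive probability, all of this holds and the mechanism also succeeds.

For densest subgraph, let $S$ be the output. Then $\alpha\ge d/(32\gamma)-87\beta d\ge\beta d$.

For core decomposition, let $S=\{v:\tilde k(v)>d/32\}$, and suppose that $\alpha<\beta d$. Vertices in $D$ have estimates at least $d/16-\beta d>d/32$. All others have estimates at most $4\gamma\beta d+\beta d<d/32$. So $S=D$, which contradicts~\eqref{eq:sparse}.

In both cases, $\alpha\ge\beta d=c_1\beta^4n^{1/(2r)}$.
\end{proof}

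\appendix

\section{Nearly Gaussian noise with pure privacy}\label{app:gauss}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $L=(c+2)\ln n$, $h=4L/\eps_0$, and $R=\max_u\|a_u\|$. Choose $C$ so that~\eqref{eq:test} implies $\sigma^2\ge2hR^2/\eps_0$. Draw independent integers $x_u$ with $\Pr[x_u=j]\propto e^{-L|j|}$. The noise is $h\sum_ux_ua_u+\mathcal N(0,\sigma^2I_p)$. All $x_u$ are zero except with probability at most $2ne^{-L}\le n^{-c}$, which gives the total variation bound.

Let $\psi=\ln\varphi$ and $a=\pm a_u$. Shifting $x_u$ by one shows that $\psi(z+ha)\le\psi(z)+L$. The function $\psi(z)+\|z\|^2/(2\sigma^2)$ is the logarithm of a sum of exponentials of affine functions, so it is convex. Applying convexity at $z+a=(1-\frac1h)z+\frac1h(z+ha)$ gives
\[
\psi(z+a)\le\psi(z)+\frac Lh+\frac{(h-1)R^2}{2\sigma^2}\le\psi(z)+\frac{\eps_0}2.\qedhere
\]
\end{proof}

\section{Approximate core decomposition}\label{app:core}

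We keep $\eta\le1/10$, $\kappa$, $K$, $\tau_0\le n$, and the thresholds $\tau$ from Section~\ref{sec:alg}. For a fixed threshold, we now set
\[
\phi=\frac{\eta\tau}{T+2},\qquad\omega=\frac{\phi}{4\sqrt\kappa},\qquad\Delta=2K\tau .
\]

\noindent\textbf{Algorithm 3:} $\textsc{Refine}(U,\tau)$.
\begin{enumerate}
\item Make a degree query to $U$. Let $H$ be the set of vertices of $U$ whose answer exceeds $K\tau$, and let $L=U\setminus H$.
\item Let $M$ be the set of pairs inside $L$, and let $\hA=\textsc{Learn}(M,\Delta,\omega/\Delta)$.
\item Set $S_0=\emptyset$. For $t=0,\dots,T$, make a degree query to $S_t\cup H$, with answers $b_v$. For $S\subseteq L$, write $x=\one_S-\one_{S_t}$ and
\[
\hat f_t(S)=\tfrac12x^\top\hA x+\textstyle\sum_v(b_v-\tau)x_v .
\]
Let $S_{t+1}\subseteq L$ maximize $\hat f_t(S)-(t+1)\phi\,|S\triangle S_t|$.
\item Return $H\cup S_{T+1}$.
\end{enumerate}

For all thresholds in parallel, the mechanism starts from $U=V$ and replaces $U$ by $\textsc{Refine}(U,\tau)$ a total of $T$ times. Call the result $U(\tau)$. It outputs $\tilde k(v)=2(1+\eta)^2\tau$ for the largest $\tau$ with $v\in U(\tau)$, and $\tilde k(v)=0$ if there is none.

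This takes $O(T^2)$ rounds and $Q=O(T^2\log n)$ queries. With $\eps_0=\eps/Q$, privacy follows as in Lemma~\ref{lem:priv}. With high probability, all degree queries have error at most $\omega/2$, and then $G[L]$ has maximum degree at most $\Delta$. Here $\xi=\omega/\Delta=\Theta(1/(T\kappa^{3/2}))$ and $\Delta=\Theta(\kappa\tau)$, so Lemma~\ref{lem:learn} applies by the choice of $\tau_0$. Thus, with high probability, $\|A_M-\hA\|\le\omega$ in every call. We assume these events from now on.

\begin{lemma}\label{lem:stable}
Let $f(S)=e(S)+e(S,H)-\tau|S|$. Then $f(S)\le f(S_{T+1})+\eta\tau|S\triangle S_{T+1}|$ for all $S\subseteq L$.
\end{lemma}
\begin{proof}
Let $m_t=|S_{t+1}\triangle S_t|$. With $x=\one_S-\one_{S_t}$, expanding the quadratic function $f$ around $S_t$ gives
\begin{equation}\label{eq:exp}
f(S)-f(S_t)=\hat f_t(S)+z^\top x+\tfrac12x^\top(A_M-\hA)x,
\end{equation}
where $-z$ is the noise of the degree query, so $\|z\|_\infty\le\omega/2$. Let $p=|S\triangle S_{t+1}|$. The choice of $S_{t+1}$ and the triangle inequality give $\hat f_t(S)-\hat f_t(S_{t+1})\le(t+1)\phi p$. Subtracting~\eqref{eq:exp} for $S_{t+1}$ from~\eqref{eq:exp} for $S$ therefore yields
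\begin{equation}\label{eq:near}
f(S)-f(S_{t+1})\le(t+1)\phi p+\omega p+\omega\sqrt{p\,m_t}.
\end{equation}
For $t<T$, comparing $S_{t+2}$ with $S_{t+1}$ in step $t+1$ gives $\hat f_{t+1}(S_{t+2})\ge(t+2)\phi m_{t+1}$. By~\eqref{eq:exp} for that step,
\[
f(S_{t+2})-f(S_{t+1})\ge((t+2)\phi-\omega)m_{t+1}.
\]
Combining this with~\eqref{eq:near} for $S=S_{t+2}$ gives $(\phi-2\omega)m_{t+1}\le\omega\sqrt{m_{t+1}m_t}$. As $\phi-2\omega\ge2\omega\sqrt\kappa$, we get $m_{t+1}\le m_t/(4\kappa)$. Since $m_0\le n$, it follows that $m_T=0$. Now apply~\eqref{eq:near} with $t=T$, and use $(T+1)\phi+\omega\le\eta\tau$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
The set $U(\tau)$ contains every vertex of coreness greater than $2(1+\eta)\tau$, and no vertex of coreness at most $(1-2\eta)\tau$.
\end{lemma}
\begin{proof}
Consider one call of \textsc{Refine}. Write $S=S_{T+1}$ and $U'=H\cup S$.

Let $V^+$ be the set of vertices of coreness greater than $2(1+\eta)\tau$. The minimum degree of $G[V^+]$ also exceeds $2(1+\eta)\tau$. Suppose that $V^+\subseteq U$ and that $Z=V^+\setminus U'$ is nonempty. More than $(1+\eta)\tau|Z|$ edges of $G[V^+]$ touch $Z$, and they all lie inside $Z\cup U'$. So $f(S\cup Z)-f(S)>\eta\tau|Z|$, contradicting Lemma~\ref{lem:stable}. Hence $V^+$ survives every call.

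Let $V^-$ be the set of vertices of coreness at most $(1-2\eta)\tau$. Repeatedly deleting vertices of degree at most $(1-2\eta)\tau$ from $G$ deletes exactly $V^-$. Charging each edge to its first deleted endpoint shows that, for every vertex set $R$,
\begin{equation}\label{eq:charge}
\text{at most }(1-2\eta)\tau|R\cap V^-|\text{ edges of }G[R]\text{ touch }V^- .
\end{equation}
Vertices of $H$ have degree at least $K\tau/2$ in $G[U]$, so~\eqref{eq:charge} for $R=U$ gives $|H\cap V^-|\le4|U\cap V^-|/K$. Now let $Z=S\cap V^-$. Lemma~\ref{lem:stable}, applied to $S\setminus Z$, shows that at least $(1-\eta)\tau|Z|$ edges of $G[U']$ touch $Z$. By~\eqref{eq:charge} for $R=U'$,
\[
(1-\eta)|Z|\le(1-2\eta)(|Z|+|H\cap V^-|).
\]
Hence $|U'\cap V^-|\le|H\cap V^-|/\eta\le|U\cap V^-|/(2\kappa)$. After $T$ calls, no vertex of $V^-$ is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:sandwich}, $\tilde k(v)\le2(1+\eta)^2k(v)/(1-2\eta)=(2+O(\eta))k(v)$. If $k(v)>2(1+\eta)\tau_0$, then $v\in U(\tau)$ for the largest threshold with $2(1+\eta)\tau<k(v)$, and so $\tilde k(v)\ge k(v)$. Otherwise, $\tilde k(v)\ge0\ge k(v)-3\tau_0$. Rescaling $\eta$ completes the proof.
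\end{proof}

\section{Missing proofs from Section~\ref{sec:lb}}\label{app:lb}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
By~\eqref{eq:small}, $n\mu_i\ge n\beta^{r+1}\ge\sqrt n$ for all $i$. So, with high probability, each type $i$ has between $n\mu_i/2$ and $2n\mu_i$ vertices. Condition on such types.

A vertex of $D$ has expected degree at least $(n\mu_{r+1}/4)\cdot P_{r+1,r+1}/2\ge d/8$. A vertex of type $i\le r$ has at most $2\beta d$ neighbors of type at least $i$ in expectation. Since $\beta d$ is a large multiple of $\log n$, Chernoff bounds show that, with high probability, all these counts are at least $d/16$ and at most $4\beta d$, respectively. This gives the first statement. Ordering $V\setminus D$ by type, each vertex has at most $4\beta d$ later neighbors, which gives the second.

For $Z\subseteq D$, the count $e(Z)$ is binomial with mean at most $q|Z|^2/2$. Hence $\E\exp(e(Z))\le\exp(q|Z|^2)$. By Markov's inequality, the third statement fails for $Z$ with probability at most $\exp(-\beta d|Z|)\le n^{-3|Z|}$. A union bound over nonempty $Z$ finishes the proof.
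\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Process the unpinned vertices in a fixed order. Let $p_v$ be the law of $X_v$ given $Y$, all $t$-classes, and the types of the earlier vertices. Let $p'_v$ be $\mu$ conditioned on the $t$-class of $v$. Using fresh randomness, draw $X'_v$ given $X_v$ from a maximal coupling of $p_v$ and $p'_v$. Given $Y$, the classes, and all earlier pairs $(X_w,X_w')$, the type $X_v$ still has law $p_v$. So $X'_v$ has law $p'_v$, which proves the first statement.

Under a maximal coupling, the expectation in the second statement equals $\E|p_v(j)-p'_v(j)|$. This is zero for $j<t$, so let $j\ge t$. By Jensen's inequality, it can only increase if $p_v$ is conditioned on all of $X_{-v}$. By Bayes' rule, the resulting quantity equals
\[
2\mu_j\,\TV\Big(\mathrm{Law}(X_{-v},Y\mid X_v=j),\ \mathrm{Law}(X_{-v},Y\mid X_v\ge t)\Big).
\]
The second law is a mixture of the laws for the types $j'\ge t$, so the distance is at most $\delta_t$.
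\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The polynomial $Z_a$ is multilinear. For a set $R$ of coordinates and $w\ge0$, its mixed derivative satisfies
\[
0\le\partial_RZ_a(w)=\sum_{N:\,N\cap R=\emptyset}g_a(N\cup R)\prod_{v\in N}w_v\le\Lambda^{|R|}Z_a(w).
\]
Taking $|R|=1$ gives $|\ln Z_a(w)-\ln Z_a(w')|\le\Lambda\|w-w'\|_1$ for every $a$. So $\Phi(w')\ge e^{-2\Lambda\|w-w'\|_1}\Phi(w)$ pointwise, which proves the first statement.

For the second, expand $Z_a(\tilde w)$ around $w$. The products $\prod_{v\in R}(\tilde w_v-w_v)$ are orthogonal for distinct sets $R$. Using $nq^2\le1$, we get
\[
\E\big(Z_a(\tilde w)-Z_a(w)\big)^2\le Z_a(w)^2\Big(\big(1+(2e^2\Lambda q)^2\big)^n-1\Big)=Z_a(w)^2\cdot O(nq^2).
\]
Finally, $\TV(\Phi(\tilde w),\Phi(w))\le\sum_a|Z_a(\tilde w)-Z_a(w)|\big/\sum_aZ_a(w)$. By the Cauchy--Schwarz inequality, its expectation is $O(\sqrt n\,q)$.
\end{proof}

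\end{document}
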